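# Klee's problem on point-finite coverings by balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** No infinite-dimensional uniformly smooth Banach space, of any density, has a point-finite covering by closed balls. This settles a problem of Klee from 1981 that was open even for Hilbert spaces. In contrast, every separable Banach space has an equivalent norm admitting a point-finite covering by unit balls. We also show that no infinite-dimensional Asplund space has a star-finite covering by closed balls.

## 1. Introduction

All spaces are real. A *ball* is a closed ball $B(c,r)$ with $r>0$, unless it is called open. A family of sets is *point-finite* if each point lies in only finitely many members. It is *star-finite* if each member meets only finitely many others. A point is *regular* for a family if some neighbourhood of it meets only finitely many members, and *singular* otherwise.

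### Previous results

Corson [1] proved that every covering of an infinite-dimensional reflexive space by bounded convex sets has a singular point. Point-finite coverings by bounded convex bodies nevertheless exist in every Banach space (Marchese and Zanco [11]). Klee [9] covered $\ell_1(\Gamma)$ by disjoint unit balls when $|\Gamma|^{\aleph_0}=|\Gamma|$. He asked whether $\ell_p(\Gamma)$, for $\Gamma$ infinite and $1<p<\infty$, can have a point-finite covering by closed or open balls [9, Question 2.6].

Fonf and Zanco [8] excluded such coverings by closed balls for $\ell_2$. Fonf, Levin and Zanco [5] did so for separable spaces that are both uniformly convex and uniformly smooth, and asked which Banach spaces admit them. Under the same two geometric assumptions, De Bernardi [2] excluded point-finite coverings by open balls in every density. He also excluded those by any mixture of open and closed balls in density less than $\mathfrak c=2^{\aleph_0}$, and asked whether this restriction can be removed. De Bernardi, Russo and Somaglia [3] obtained a point-countable covering of $\ell_2(\mathfrak c)$ by unit balls, and describe the point-finite case as an important open problem.

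De Bernardi, Somaglia and Veselý [4] excluded star-finite coverings by balls for several classes of spaces, including uniformly smooth spaces, locally uniformly rotund spaces and $c_0(\Gamma)$. They asked about Fréchet smooth spaces.

### New results

**Theorem A.** *No infinite-dimensional uniformly smooth Banach space has a point-finite covering by balls. Moreover, in such a space, a point-finite family of balls with radii bounded away from zero never has dense union.*

This removes both the density restriction and the convexity assumption. It applies to all infinite-dimensional Hilbert spaces and all infinite-dimensional $L_p(\mu)$ with $1<p<\infty$. Thus the answer to Klee's question is negative for closed balls, as it is for open balls. The answer changes if both kinds may be used together.

**Proposition B.** *If $\Gamma$ is infinite, $|\Gamma|^{\aleph_0}=|\Gamma|$ and $1<p<\infty$, then $\ell_p(\Gamma)$ has a point-finite covering by open balls of radius $1$ and closed balls of radius $1/2$.*

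So the density restriction in [2] can be removed for closed balls, but is sharp for mixed families.

Unlike Corson's theorem, Theorem A does not survive renorming.

**Theorem C.** *Every separable infinite-dimensional Banach space has an equivalent norm and a uniformly discrete subset $D$ such that the open unit balls centred in $D$ cover the space, while the closed unit balls centred in $D$ form a point-finite family.*

To my knowledge, this gives the first infinite-dimensional reflexive spaces with point-finite coverings by balls. In the new norm, $D$ is a net in which every point of the space has a nearest point. No such net exists in $\ell_2$ with its usual norm [6, Proposition 2.1].

For star-finite coverings of reflexive spaces, renorming does not help.

**Theorem D.** *If the norm of an infinite-dimensional Banach space is Fréchet differentiable on a dense set, then the space has no star-finite covering by balls.*

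This answers the question from [4] on Fréchet smooth spaces. It applies to every equivalent norm on an Asplund space. In particular, Klee's disjoint covering has no analogue in any reflexive space.

For Theorem A, we first extend Corson's theorem to allow a topologically negligible exceptional set. We then show that, in a uniformly smooth space, the large members of a point-finite family of balls can accumulate only on a negligible set.

**Notation.** Given a family $\mathcal B$ of balls and $q>0$, let $Z_q$ be the closed set of singular points of the subfamily of balls of radius at least $q$. Put
$$Z(\mathcal B)=\bigcup_{m\ge1}Z_{1/m}.$$
If $z$ is singular for $\mathcal B$ and $z\notin Z(\mathcal B)$, then there are distinct $B_n\in\mathcal B$ whose radii and distances from $z$ both tend to zero.

## 2. Corson's theorem with an exceptional set

Let $\Delta_k=\{(t_0,\dots,t_k):t_i\ge0,\ \sum t_i=1\}$, and let $L$ be a closed affine subspace of a Banach space. Call a closed set $F\subset L$ *negligible in $L$* if, for every $k$, the continuous maps $\Delta_k\to L\setminus F$ are dense in $C(\Delta_k,L)$ for the uniform metric. These are the Z-sets of infinite-dimensional topology. Closed subsets of negligible sets are negligible. A countable union of negligible sets is called *$\sigma$-negligible*.

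We use two standard facts.

**(N1)** *The maps avoiding a given $\sigma$-negligible set are dense in $C(\Delta_k,L)$. In particular, a closed $\sigma$-negligible set is negligible.*

The maps avoiding a closed set form an open set, so this follows from Baire's theorem.

**(N2)** *A closed set $F$ is negligible if each of its points has a closed neighbourhood $N$ such that $F\cap N$ is negligible.*

Points outside $F$ have such neighbourhoods too. Given $\gamma\in C(\Delta_k,L)$, cover its image by the interiors of finitely many such sets $N_j$. A sufficiently close approximation to $\gamma$ that avoids every $F\cap N_j$ then avoids $F$.

The idea of combining finite-dimensional topology with weak compactness in the next proof goes back to Corson [1]. See also [7] for a related extension of his theorem.

**Theorem 2.1.** *Let $X$ be an infinite-dimensional reflexive space and let $Z\subset X$ be $\sigma$-negligible. Let $\mathcal C$ be an indexed family of bounded closed convex sets such that every point of $X\setminus Z$ is covered by $\mathcal C$ and is regular for $\mathcal C$. Then $\mathcal C$ is not point-finite.*

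*Proof.* We construct pairwise disjoint finite subfamilies $\mathcal F_0,\mathcal F_1,\dots$ of $\mathcal C$, with unions $K_i=\bigcup\mathcal F_i$, and continuous maps $\gamma_k:\Delta_k\to X\setminus Z$, such that:

- **(a)** every member meeting $\gamma_k(\Delta_k)$ belongs to $\mathcal F_0\cup\dots\cup\mathcal F_k$;
- **(b)** $\gamma_k(t)\notin K_i$ whenever $i\le k$ and $t_i=0$.

Let $\gamma_0$ be any point of $X\setminus Z$, and let $\mathcal F_0$ consist of the members containing it.

Suppose stage $k$ is complete. The members of $\mathcal C$ are closed, and the points of $\gamma_k(\Delta_k)$ are regular. By (a), some open set $O\supset\gamma_k(\Delta_k)$ therefore meets only members of $\mathcal F_0\cup\dots\cup\mathcal F_k$.

For $i\le k$ and $C\in\mathcal F_i$, the compact set $\gamma_k(\{t_i=0\})$ is disjoint from $C$. It is thus covered by finitely many open half-spaces disjoint from $C$. Choose $u\ne0$ in the common kernel of the finitely many functionals obtained in this way for all $i$ and $C$. Then
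$$(\gamma_k(t)+\mathbb Ru)\cap K_i=\emptyset\qquad\text{whenever }t_i=0.$$
Rescale $u$ so that
$$\|u\|>\max_t\|\gamma_k(t)\|+\sup\{\|x\|:x\in K_0\cup\dots\cup K_k\}.$$
Define a continuous map $\widetilde\gamma:\Delta_{k+1}\to X$ by
$$
\widetilde\gamma((1-s)t,s)=
\begin{cases}
\gamma_k(t)+2su,&0\le s\le \frac12,\\
(2-2s)\gamma_k(t)+u,&\frac12\le s\le1,
\end{cases}
\qquad t\in\Delta_k.
$$
For each $i\le k$, it maps the face $\{t_i=0\}$ into $X\setminus K_i$. It maps the face $\{t_{k+1}=0\}$ into $O$.

These conditions are open in $C(\Delta_{k+1},X)$. By (N1), some map $\gamma_{k+1}$ avoiding $Z$ also satisfies them. Its image is compact and consists of regular points, so it meets only finitely many members of $\mathcal C$. Let $\mathcal F_{k+1}$ consist of those not already in $\mathcal F_0\cup\dots\cup\mathcal F_k$. They miss $O$, so (a) and (b) hold at stage $k+1$.

Now fix $k$. By (a), the closed sets $A_i=\gamma_k^{-1}(K_i)$, $0\le i\le k$, cover $\Delta_k$. By (b), the face spanned by any set $I$ of vertices is covered by the $A_i$ with $i\in I$. The Knaster–Kuratowski–Mazurkiewicz lemma states that closed sets with this property have a common point. Hence $K_0\cap\dots\cap K_k\ne\emptyset$.

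Each $K_i$ is weakly compact, so some point belongs to every $K_i$. Since the $\mathcal F_i$ are disjoint, this point lies in infinitely many members of $\mathcal C$. ∎

We also need a local version; compare [5, Lemma 2.5].

**Corollary 2.2.** *Let $X$ and $Z$ be as in Theorem 2.1, and let $y\in X$ and $R>0$. Let $\mathcal C$ be an indexed family of closed convex sets such that:*

1. *some neighbourhood of $y$ meets no member of $\mathcal C$;*
2. *$\mathcal C$ covers $\{x:R\le\|x-y\|\le2R\}\setminus Z$;*
3. *every point of $B(y,2R)\setminus Z$ is regular for $\mathcal C$.*

*Then $\mathcal C$ is not point-finite.*

*Proof.* Assume $y=0$. Consider the family consisting of $B(0,R)$ and the sets
$$2^j\bigl(C\cap B(0,2R)\bigr),\qquad C\in\mathcal C,\ j\ge0.$$
By condition 1, a bounded set meets these sets for only finitely many $j$. By conditions 2 and 3, every point outside the $\sigma$-negligible set $\bigcup_{j\ge0}2^jZ$ is therefore covered and regular. Theorem 2.1 gives a point $x$ in infinitely many of the sets. Infinitely many of these have the same $j$, so $2^{-j}x$ lies in infinitely many members of $\mathcal C$. ∎

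## 3. Large balls accumulate on a negligible set

In this section, $X$ is infinite-dimensional and uniformly smooth, and $\mathcal B$ is a point-finite family of balls. Fix $q>0$ and a closed affine subspace $L$ of finite codimension. Let $L_0$ be the linear subspace parallel to $L$.

For $x\ne0$, let $f_x$ be the norm-one functional with $f_x(x)=\|x\|$. Uniform smoothness provides a nondecreasing function $\omega\ge0$, with $\omega(s)\to0$ as $s\to0$, such that
$$\|x+h\|\le\|x\|+f_x(h)+\|h\|\,\omega(\|h\|/\|x\|).$$
If $B=B(c,r)$, $r\ge q$ and $z\notin B$, then $\|c-z\|=r+\operatorname{dist}(z,B)$. Consequently,
$$
f_{c-z}(h)>\operatorname{dist}(z,B)+\|h\|\,\omega(\|h\|/q)
\quad\Longrightarrow\quad z+h\in\operatorname{int}B. \tag{3.1}
$$

For $z\in Z_q$, there are distinct balls $B_n=B(c_n,r_n)\in\mathcal B$ with $r_n\ge q$, $z\notin B_n$ and $\operatorname{dist}(z,B_n)\to0$. Call this an *approaching sequence* at $z$, and call $g_n=f_{c_n-z}$ its *normals*.

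**Lemma 3.1.** *The normals of an approaching sequence tend to zero uniformly on compact sets. For every closed subspace $Y$ of finite codimension,*
$$\liminf_n\|g_n|_Y\|\ge\tfrac12.$$

*Proof.* If $(g_n)$ does not tend to zero pointwise, there are a unit vector $w$ and $\varepsilon>0$ such that $g_n(w)\ge\varepsilon$ infinitely often. Choose $t>0$ with $\omega(t/q)<\varepsilon/2$. By (3.1), the point $z+tw$ lies in infinitely many $B_n$, a contradiction. Since $\|g_n\|=1$, the convergence is uniform on compact sets.

Suppose $\|g_n|_Y\|\le a$ along a subsequence. By Hahn–Banach, there are $h_n\in Y^\perp$ with $\|g_n-h_n\|\le a$. As $Y^\perp$ is finite-dimensional, we may assume $h_n\to h$ in norm. Weak\* lower semicontinuity of the norm gives $\|h\|\le a$. Therefore $1\le a+\|h\|\le2a$. ∎

**Lemma 3.2.** *A closed set $T\subset Z_q\cap L$ that meets the interiors of only finitely many members of $\mathcal B$ is negligible in $L$.*

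*Proof.* Let $\gamma\in C(\Delta_k,L)$. Put $\varepsilon=1/(12(k+1))$, and take any $t>0$ with $4\omega(4t/q)\le\varepsilon$. We find a map within distance $t$ of $\gamma$ that avoids $T$.

The barycentric coordinate functions of a sufficiently fine triangulation give a partition of unity $\lambda_1,\dots,\lambda_m$ on $\Delta_k$ with two properties. At most $k+1$ of the functions are nonzero at any point, and each set $E_j=\gamma(\{\lambda_j>0\})$ has diameter at most $t$.

Let $J=\{j:\operatorname{dist}(E_j,T)<2t\}$. For $j\in J$, choose $z_j\in T$ with $E_j\subset B(z_j,3t)$.

Going through $J$ in increasing order, choose a ball $A_j$ from an approaching sequence at $z_j$, with normal $\varphi_j$, and a unit vector $v_j\in L_0$, so that:

1. $T\cap\operatorname{int}A_j=\emptyset$ and $\operatorname{dist}(z_j,A_j)<\varepsilon t$;
2. $|\varphi_j(\gamma(a)-z_j)|\le\varepsilon t$ for all $a\in\Delta_k$;
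3. $|\varphi_j(v_i)|\le\varepsilon$ and $\varphi_i(v_j)=0$ for all $i\in J$ with $i<j$;
4. $\varphi_j(v_j)\ge1/3$.

By the hypothesis on $T$ and Lemma 3.1, every sufficiently late term of the approaching sequence will do. To obtain $v_j$, apply that lemma with
$$Y=L_0\cap\bigcap_{i\in J,\ i<j}\ker\varphi_i.$$

Set
$$\gamma'(a)=\gamma(a)+t\sum_{j\in J}\lambda_j(a)v_j.$$
This map takes values in $L$ and is within distance $t$ of $\gamma$.

Fix $a\in\Delta_k$, and choose $j$ with $\lambda_j(a)\ge1/(k+1)$. If $j\notin J$, then $\operatorname{dist}(\gamma(a),T)\ge2t$, so $\gamma'(a)\notin T$. If $j\in J$, put $h=\gamma'(a)-z_j$. Then $\|h\|\le4t$ and
$$
\varphi_j(h)\ge\frac{t}{3(k+1)}-2\varepsilon t
=2\varepsilon t
>\operatorname{dist}(z_j,A_j)+\|h\|\,\omega(\|h\|/q).
$$
By (3.1), $\gamma'(a)\in\operatorname{int}A_j$. So again $\gamma'(a)\notin T$. ∎

**Proposition 3.3.** *The set $F=Z_q\cap L$ is negligible in $L$.*

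*Proof.* Let $T$ be the set of points of $F$ having no closed neighbourhood $N$ in $L$ for which $F\cap N$ is negligible. This set is closed. By (N2), it suffices to prove that it is empty. Suppose it is not.

We claim that some $x\in T$ has a closed neighbourhood $N$ such that $T\cap N$ meets the interiors of only finitely many members of $\mathcal B$. Otherwise we could successively choose distinct $B_n\in\mathcal B$ and closed balls $N_n$ of $L$, centred in $T$ and with radii tending to zero, such that
$$N_{n+1}\subset N_n\subset\operatorname{int}B_n.$$
Their common point would contradict point-finiteness.

For these $x$ and $N$, write
$$F\cap N=(T\cap N)\cup\bigcup_{m\ge1}\{y\in F\cap N:\operatorname{dist}(y,T)\ge1/m\}.$$
The first set is negligible by Lemma 3.2. The others are negligible by (N2) and the definition of $T$. Hence $F\cap N$ is negligible by (N1), contradicting $x\in T$. ∎

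## 4. Klee's problem

### Proof of Theorem A

Let $\mathcal B_0$ be a point-finite family of balls in an infinite-dimensional uniformly smooth space $X$, and put $Z=Z(\mathcal B_0)$. We prove that $\mathcal B_0$ cannot cover $X\setminus Z$. This gives both assertions: if the radii are bounded away from zero, then the closure of $\bigcup\mathcal B_0$ is contained in $Z\cup\bigcup\mathcal B_0$.

The space $X$ is reflexive. By Proposition 3.3, $Z$ is $\sigma$-negligible in $X$, and $Z\cap L$ is $\sigma$-negligible in $L$ for every closed hyperplane $L$. The remaining Baire category and hyperplane argument follows the pattern of [5].

Suppose $\mathcal B_0$ covers $X\setminus Z$. By point-finiteness and Zorn's lemma, it has a subfamily $\mathcal B$ that is minimal with this property. Let $S$ be the set of points of $X\setminus Z$ that are singular for $\mathcal B$. Theorem 2.1 shows that $S\ne\emptyset$. Also, $S$ is a $G_\delta$ subset of $X$, hence a Baire space.

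For each $m$, every point of $S$ is regular for the balls of radius at least $1/m$. The union of these members of $\mathcal B$ therefore has relatively closed intersection with $S$. By Baire's theorem, one such intersection has nonempty interior in $S$. Near an interior point, $S$ is covered by finitely many members of $\mathcal B$. One of them must contain a nonempty relatively open subset of $S$. Thus there are $A\in\mathcal B$ and an open set $U\subset X$ with
$$\emptyset\ne S\cap U\subset A. \tag{4.1}$$

Take $z\in S\cap U$. Since $z\notin Z$, it is approached by distinct members of $\mathcal B$ with radii tending to zero. Choose one, $B\ne A$, of radius $r$, such that $B(y,6r)\subset U$ for every $y\in B$.

By minimality, some $y\in B\setminus Z$ belongs to no other member of $\mathcal B$. By (4.1), $y$ is regular. Hence a neighbourhood of $y$ misses all members other than $B$.

Let $L$ be a closed hyperplane through $y$ disjoint from $A$. Regard it as a Banach space with origin $y$, and consider the family
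$$(C\cap L)_{C\in\mathcal B\setminus\{B\}}.$$
Its members miss a fixed neighbourhood of $y$. Since $B\subset B(y,2r)$, it covers
$$\{x\in L:3r\le\|x-y\|\le6r\}\setminus Z.$$
By (4.1), every point of $(L\cap B(y,6r))\setminus Z$ is regular for it. Corollary 2.2, with $R=3r$, now contradicts point-finiteness. ∎

### Proof of Proposition B

We adapt Klee's transfinite construction [9]. Put $\kappa=|\Gamma|$. Then $\kappa$ is uncountable, and we can enumerate $\ell_p(\Gamma)$ without repetition as $(x_\alpha)_{\alpha<\kappa}$.

At stage $\alpha$, do nothing if $x_\alpha$ is already covered. Otherwise, choose $\gamma_\alpha\in\Gamma$ outside the supports of $x_\alpha$ and of all previously defined points $c_\beta$. This excludes fewer than $\kappa$ coordinates. Put $c_\alpha=x_\alpha+e_{\gamma_\alpha}$, and add the two balls
$$U_\alpha=\{x:\|x-c_\alpha\|<1\},\qquad B_\alpha=B\bigl(x_\alpha+\tfrac12e_{\gamma_\alpha},\tfrac12\bigr).$$
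Since $x_\alpha\in B_\alpha$, we obtain a covering. Strict convexity gives $B_\alpha\subset U_\alpha\cup\{x_\alpha\}$, so it suffices to show that the $U_\alpha$ form a point-finite family.

Suppose $y\in U_{\alpha_n}$ for $\alpha_1<\alpha_2<\cdots$. The coordinates $\gamma_{\alpha_n}$ are distinct, so $s_n=y(\gamma_{\alpha_n})\to0$. The inequality
$$\|y-s_ne_{\gamma_{\alpha_n}}-x_{\alpha_n}\|^p+|1-s_n|^p<1$$
then gives $x_{\alpha_n}\to y$. But for $n>1$ the point $x_{\alpha_n}$ lies outside $U_{\alpha_1}$, which is a neighbourhood of $y$. This is a contradiction. ∎

## 5. Proof of Theorem C

We cover $X$ by small open convex sets and then construct one symmetric convex body whose translates contain them. All norms and distances in this proof refer to the original norm, whose unit ball is $B_X$.

Put $\theta=1/200$. Fix finite-dimensional subspaces $\{0\}=X_0\subset X_1\subset\cdots$ with dense union.

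### Step 1: functionals

There is a biorthogonal system $(e_i,e_i^*)_{i\ge1}$ with
$$\|e_i\|=\|e_i^*\|=1,\qquad e_i^*\in X_i^\perp.$$
Indeed, by the Krein–Krasnosel'skii–Milman lemma [10, Lemma 2.c.8], an infinite-dimensional subspace contains a unit vector at distance $1$ from any given finite-dimensional subspace. Choose a unit vector $e_i\in\bigcap_{l<i}\ker e_l^*$ at distance $1$ from $X_i+\operatorname{span}\{e_l:l<i\}$, and obtain $e_i^*$ by Hahn–Banach. Note that $e_i^*\to0$ pointwise.

Partition $\mathbb N$ into infinite sets $J,I_0,I_1,\dots$ with $\min I_j\ge j$, and put $I=\bigcup_jI_j$. Let $(\varphi_i)_{i\in I_j}$ list a countable weak\*-dense subset of the unit ball of $X_j^\perp$, with each element repeated infinitely often. For $i\in I$, set $f_i=e_i^*+\theta\varphi_i$. Then $\|f_i\|\le2$, $|f_i(e_l)-\delta_{il}|\le\theta$, and
$$
\theta\operatorname{dist}(x,X_j)\le\sup_{i\in I_j}f_i(x)\le2\operatorname{dist}(x,X_j). \tag{5.1}
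$$

### Step 2: small convex pieces

Put $\beta=\theta^2/2$. For each $j\ge0$, enumerate as $a_{j,1},a_{j,2},\dots$ the affine functions $f_i-b$, where $i\in I_j$ and $b>\beta$ is rational. Let $S_j$ be a maximal $\theta$-separated subset of $X_{j+1}$. For $m\ge1$ and $s\in S_j$, define
$$
P(j,m,s)=\{x:\|x-s\|<2\theta,\ a_{j,m}(x)>0,\ a_{j,l}(x)<1/m\text{ for all }l<m\}.
$$

Together with $P_*=\{x:\|x\|<\theta\}$, these open convex sets cover $X$. Indeed, if $\|x\|\ge\theta$, choose $j$ with
$$\operatorname{dist}(x,X_{j+1})<\theta\le\operatorname{dist}(x,X_j).$$
Some $s\in S_j$ satisfies $\|x-s\|<2\theta$. By (5.1), $a_{j,m}(x)>0$ for some $m$, and the least such $m$ gives $x\in P(j,m,s)$.

Enumerate the nonempty pieces as $P_1,P_2,\dots$. Each has diameter at most $4\theta$. If $P_n=P(j,m,s)$, let $i(n)\in I_j$ be the index of the functional in $a_{j,m}$. For $P_*$, choose any $i(n)\in I$. Put $b_n=\inf f_{i(n)}(P_n)$.

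**Claim.** *For every $y\in X$ there is $\eta>0$ such that only finitely many $n$ satisfy both*
$$f_{i(n)}(y)\ge b_n\quad\text{and}\quad\operatorname{dist}(y,P_n)<\eta. \tag{5.2}$$

Consider the pieces $P_n=P(j,m,s)$ satisfying the first inequality. Since $b_n>\beta$, (5.1) shows that only finitely many $j$ occur. For each of these $j$, we have $a_{j,l}(y)>0$ for some $l$. Some ball about $y$ therefore misses $P(j,m,s)$ for all sufficiently large $m$ and all $s$. For each of the finitely many remaining pairs $(j,m)$, a bounded set meets $P(j,m,s)$ for only finitely many $s$. This proves the claim.

### Step 3: the new unit ball

Pick $p_n\in P_n$. Choose pairwise disjoint three-element sets $J_n\subset J$ such that
$$|e_\nu^*(p_m)|\le\theta/n\qquad(\nu\in J_n,\ m\le n). \tag{5.3}$$
For $\nu\in J_n$, define
$$
g_\nu=e_\nu^*-\frac12\sum_{\mu\in J_n\setminus\{\nu\}}e_\mu^*,
\qquad
Q_\nu=\{x\in P_n:g_\nu(x-p_n)>-1/n\}.
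$$
We have $\|g_\nu\|\le2$ and $\sum_{\nu\in J_n}g_\nu=0$. Hence the three open sets $Q_\nu$, $\nu\in J_n$, cover $P_n$.

For $\nu\in J_n$, put
$$d_\nu=p_n+e_\nu+t_\nu e_{i(n)},$$
where $t_\nu$ is determined by $f_{i(n)}(d_\nu)=b_n+1$. Since $0\le f_{i(n)}(p_n)-b_n\le8\theta$, we have $|t_\nu-1|\le10\theta$. Thus
$$
P_n-d_\nu\subset-(e_\nu+e_{i(n)})+14\theta B_X,
\qquad g_\nu(d_\nu-p_n)=1. \tag{5.4}
$$

Let $W$ be the set of all $y\in3B_X$ satisfying
$$f_i(y)\ge-1\qquad(i\in I) \tag{5.5}$$
and
$$\tfrac1{24}\operatorname{dist}(y,P_n-d_\nu)\le1+\tfrac1n+g_\nu(y)\qquad(n\ge1,\ \nu\in J_n). \tag{5.6}$$
Put $V=W\cap(-W)$. This set is bounded, closed, convex and symmetric.

For $y\in3B_X$, the distance in (5.6) is at most $6$. That inequality therefore holds whenever $g_\nu(y)\ge-3/4$. It follows that $\frac14B_X\subset V\subset3B_X$, so $V$ is the unit ball of an equivalent norm. Let $D$ be the set of all the points $d_\nu$.

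### Step 4: verification

*The open balls cover.* Since the sets $Q_\mu$ are open and cover $X$, it suffices to show that $Q_\mu-d_\mu\subset V$. Let $\mu\in J_m$, $x\in Q_\mu$ and $y=x-d_\mu$. By (5.4), $\|y\|\le3$. We check the constraints for both $y$ and $-y$.

- If $i\ne i(m)$, then $|f_i(y)|\le30\theta<1$. Also,
 $$f_{i(m)}(y)=f_{i(m)}(x)-b_m-1\in[-1,-1+8\theta].$$
 So $\pm y$ satisfy (5.5).
- If $\nu\ne\mu$, then $|g_\nu(y)|\le\frac12+28\theta<\frac34$. So $\pm y$ satisfy (5.6) for $\nu$.
- We have $g_\mu(-y)\ge1-28\theta>0$, so $-y$ satisfies (5.6) for $\mu$.
- For $y$ and the index $\mu$, the left side of (5.6) is zero. The right side equals $1/m+g_\mu(x-p_m)$, which is positive.

Hence $y\in V$.

*The closed balls form a point-finite family.* Fix $y\in X$. If $\nu\in J_n$ and $y\in d_\nu+V$, then (5.4)–(5.6) give
$$
f_{i(n)}(y)\ge b_n,
\qquad
\operatorname{dist}(y,P_n)\le24\bigl(1/n+g_\nu(y-p_n)\bigr).
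$$
The last expression tends to zero as $n\to\infty$, by (5.3) and the pointwise convergence $e_i^*\to0$. By the claim in Step 2, only finitely many $n$ are possible, and hence only finitely many $\nu$.

*The set $D$ is uniformly discrete.* If $\nu\in J_n$ and $\mu\in J_m$ are distinct and $m\le n$, then (5.3) gives
$$\|d_\nu-d_\mu\|\ge e_\nu^*(d_\nu-d_\mu)\ge1-2\theta.$$
This completes the proof. ∎

## 6. Proof of Theorem D

Suppose $\mathcal B$ is a star-finite covering by balls. We may assume it is minimal. As in [4], we use the sets
$$H_B=\{x\in\partial B:x\text{ belongs to no other member of }\mathcal B\},\qquad B\in\mathcal B.$$
By star-finiteness, $H_B$ is relatively open in $\partial B$. It is also nonempty. Indeed, minimality gives a point belonging only to $B$. By Hahn–Banach and infinite dimensionality, some line through that point misses the finitely many other members meeting $B$. This line meets $\partial B$. Finally, every point of $H_B$ is singular, because the nearby points outside $B$ must be covered.

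**Lemma 6.1.** *For every $B\in\mathcal B$ and $q>0$, the set $H_B\setminus Z_q$ is dense in $H_B$.*

*Proof.* After translating and rescaling, assume $B=B_X$. Suppose a nonempty relatively open set $G\subset H_B$ lies in $Z_q$. Choose $x\in G$ at which the norm has a Fréchet derivative $f$. Fix $\lambda\in(0,1)$ such that
$$\|x-h\|\le1-f(h)+\tfrac14\|h\|\qquad(\|h\|\le2\lambda). \tag{6.1}$$

We first note that, for $y\in G$ and $0<s<q$, infinitely many members of $\mathcal B$ contain a ball $B(y+sv,s)$ with $\|v\|\le1+s$. Indeed, infinitely many members $B(c,r)$ with $r\ge q$ contain a point $a$ with $\|a-y\|\le s^2$. Each such member contains $B(a+s(c-a)/r,s)$.

For small $t>0$, use this observation and star-finiteness to choose $A_t\in\mathcal B$, disjoint from $B$, with
$$B(x+tv_t,t)\subset A_t,\qquad\|v_t\|\le1+t.$$
As $t\to0$, disjointness gives
$$1+t<\|x+tv_t\|=1+tf(v_t)+o(t),$$
so $f(v_t)\to1$. Therefore $x+t(v_t-x)$ has norm $1+o(t)$. Its normalization $y_t$ belongs to $G$ for small $t$, and
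$$y_t=x+t(v_t-x)+o(t).$$

Now choose $A_t'\in\mathcal B$, disjoint from both $B$ and $A_t$, with
$$B(y_t+\lambda tw_t,\lambda t)\subset A_t',\qquad\|w_t\|\le1+\lambda t.$$
Disjointness from $B$ gives
$$1+\lambda t<\|y_t+\lambda tw_t\|=1+\lambda tf(w_t)+o(t).$$
So $f(w_t)\to1$, and (6.1) yields $\|x-\lambda w_t\|<1$ for small $t$. But disjointness from $A_t$ gives
$$(1+\lambda)t<\|x+tv_t-y_t-\lambda tw_t\|=t\|x-\lambda w_t\|+o(t),$$
a contradiction. ∎

Let $T$ be the closure of $\bigcup_{B\in\mathcal B}H_B$. It is a nonempty complete metric space. By Lemma 6.1, each $Z_q\cap T$ is nowhere dense in $T$.

Fix $B\in\mathcal B$. By Lemma 6.1 and Baire's theorem, $H_B\setminus Z(\mathcal B)$ is dense in $H_B$. Each point of this dense set is approached by distinct balls $A_n\in\mathcal B\setminus\{B\}$ with radii tending to zero. It is therefore a limit of points of the sets $H_{A_n}$. Hence $\bigcup_{A\ne B}H_A$ is dense in $T$. This union is disjoint from $B$, so $B\cap T$ is nowhere dense in $T$.

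For each $m$, the balls of radius at least $1/m$ form a locally finite family outside $Z_{1/m}$. By the preceding two paragraphs, their union meets $T$ in a nowhere dense subset of $T$. These countably many sets cover $T$, contradicting Baire's theorem. ∎

**Remaining questions.** The arguments above do not decide whether uniform convexity alone excludes point-finite coverings by balls. Nor do they answer the question of [4] whether some infinite-dimensional separable Banach space has a star-finite covering by balls. By Theorem D, such a space would have nonseparable dual.

## References

1. H. H. Corson, *Collections of convex sets which cover a Banach space*, Fund. Math. 49 (1961), 143–145.
2. C. A. De Bernardi, *A note on point-finite coverings by balls*, Proc. Amer. Math. Soc. 149 (2021), 3417–3424.
3. C. A. De Bernardi, T. Russo and J. Somaglia, *Lattice tilings of Hilbert spaces*, arXiv:2505.04267.
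4. C. A. De Bernardi, J. Somaglia and L. Veselý, *Star-finite coverings of Banach spaces*, arXiv:2002.04308.
5. V. P. Fonf, M. Levin and C. Zanco, *Covering $L^p$ spaces by balls*, J. Geom. Anal. 24 (2014), 1891–1897.
6. V. P. Fonf and J. Lindenstrauss, *Some results on infinite-dimensional convexity*, Israel J. Math. 108 (1998), 13–32.
7. V. P. Fonf and C. Zanco, *Finitely locally finite coverings of Banach spaces*, J. Math. Anal. Appl. 350 (2009), 640–650.
8. V. P. Fonf and C. Zanco, *Covering the unit sphere of certain Banach spaces by sequences of slices and balls*, Canad. Math. Bull. 57 (2014), 42–50.
9. V. Klee, *Dispersed Chebyshev sets and coverings by balls*, Math. Ann. 257 (1981), 251–260.
10. J. Lindenstrauss and L. Tzafriri, *Classical Banach Spaces I*, Springer, 1977.
11. A. Marchese and C. Zanco, *On a question by Corson about point-finite coverings*, Israel J. Math. 189 (2012), 55–63.
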